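\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Fillings in products of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a K\"unneth formula for the filling invariants of the product of a Heisenberg group with an arbitrary complex. It gives the filling volume functions and the higher-order Dehn functions, in every dimension, of all finite products of Heisenberg groups and euclidean spaces.
\end{abstract}

\maketitle

\section{Introduction}

The filling volume function $\FV^{d+1}(V)$ records the volume needed to fill any integral $d$-cycle of mass at most $V$. For finitely generated nilpotent groups these functions are polynomially bounded (see \cite{Pal}), but their exact growth is seldom known outside low dimensions and low codimensions. The Heisenberg groups are an exception. Gromov \cite{GroAII} conjectured, and Young \cite{Y13,Y16} proved, with lower bounds due to Burillo \cite{Bur}, that the group $H_n$ of dimension $2n+1$ satisfies
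\begin{equation}\label{eq:young}
\FV^{d+1}_{H_n}(V)\sim
\begin{cases}
V^{(d+1)/d} & 1\le d<n,\\
V^{(d+2)/d} & d=n,\\
V^{(d+2)/(d+1)} & n<d<2n+1.
\end{cases}
\end{equation}
The last line is the main theorem of \cite{Y16}. Gruber \cite{Gru1,Gru2} applied Young's methods to further Carnot groups, including the quaternionic Heisenberg groups, in ranges of low dimension and low codimension.

These methods approximate a cycle on larger and larger scales using one family of scaling automorphisms. Even for direct products, the resulting bounds need not be sharp. In $H_1\times\R$, the area of a rescaled surface can grow like $t^2$ and the volume of a rescaled solid like $t^4$. This points to the bound $V^2$ for $\FV^3$, whereas the true growth is $V^{5/3}$. In this paper we extend \eqref{eq:young} to all products, in all dimensions.

\begin{thm}\label{thm:products}
Let $G=\R^{n_0}\times H_{n_1}\times\dots\times H_{n_r}$ and $1\le d<\dim G$. Then
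$$\FV^{d+1}_G(V)\sim V^{1+1/\mu},\qquad
\mu=d+\min\Bigl(\#\mathcal C-\frac12\sum_{i\in\mathcal B}n_i\Bigr),$$
where the minimum is over all partitions $\{1,\dots,r\}=\mathcal A\sqcup\mathcal B\sqcup\mathcal C$, with empty parts allowed, such that
$$\sum_{\mathcal B}n_i+\sum_{\mathcal C}(n_i+1)\le d<
n_0+\sum_{\mathcal A}n_i+\sum_{\mathcal B}(n_i+1)+\sum_{\mathcal C}(2n_i+1).$$
\end{thm}

For $G=H_n$, the three partitions give the three lines of \eqref{eq:young}. For $H_1\times H_1$, the exponents of $\FV^2,\dots,\FV^6$ are $3,2,\frac32,\frac{11}9,\frac87$. The theorem also covers every simply connected nilpotent Lie group with one-dimensional commutator subgroup, since these are the groups $\R^{n_0}\times H_n$.

Theorem~\ref{thm:products} comes from a product formula in which one factor need not be nilpotent. For $d\ge1$ and $\mu\in(0,\infty]$, write $\mu_\Lambda(d)=\mu$ if $\FV^{d+1}_\Lambda(V)\sim V^{1+1/\mu}$. Put $\mu_\Lambda(0)=0$.

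\begin{thm}\label{thm:kunneth}
Let $\Gamma$ be a lattice in a nontrivial group $G$ as above. Let $\Lambda$ be an infinite group of type $F_\infty$ such that $\mu_\Lambda(a)$ is defined for $a\le d$. Then $\mu_{\Gamma\times\Lambda}(d)$ is defined, and
$$\mu_{\Gamma\times\Lambda}(d)=\min_{\substack{a,b\ge0\\ d-1\le a+b\le d}}
\bigl(\mu_\Lambda(a)+\mu_\Gamma(b)+d-a-b\bigr).$$
\end{thm}

There is also a version with no hypothesis on the second factor. Call a cellular cycle $z$ in a CW complex $X$ \emph{$L$-hard} if its filling volume exceeds $L\|z\|$, where $\|\cdot\|$ is the $\ell^1$ norm. Let $m_X^d(L)$ be the least norm of an $L$-hard $d$-cycle. Let $\Phi_X^d(L)$ be the smaller of $m_X^d(L)$ and the least filling volume of an $L$-hard $(d-1)$-cycle.

\begin{thm}\label{thm:general}
Let $H$ be $\R$ or $H_n$, with a smooth triangulation invariant under the integer lattice. There is a $C$ such that for every CW complex $X$, every $d$, and every $L\ge C$, the quantity
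$$M(L)=\min_{0\le b<\dim H}L^{\mu_H(b)}\,\Phi_X^{d-b}(L)$$
satisfies
$$m^d_{H\times X}(L/C)\le C\,M(L)\qquad\text{and}\qquad
m^d_{H\times X}(CL\log L)\ge M(L)/C.$$
The factor $\log L$ can be omitted if $H=\R$. It can also be omitted, with $C$ depending on $X$ and $d$, if $\Phi_X^{d-n}(2L)\le A\Phi_X^{d-n}(L)$ for some $A$ and all large $L$.
\end{thm}

The logarithm in this uniform estimate is sharp for $H=H_1$; see Proposition~\ref{prop:log}.

The higher-order Dehn function $\delta^d$, which concerns spheres and balls, is equivalent to $\FV^{d+1}$ when $d\ge3$. We also settle the remaining case $d=2$, in which the two can differ.

\begin{thm}\label{thm:spheres}
Let $G$ be as in Theorem~\ref{thm:products}, with $\dim G\ge3$. If at least two of $n_1,\dots,n_r$ equal $1$ and none equals $2$, then
$$\delta^2_G(V)\sim V^{5/3}\qquad\text{and}\qquad \FV^3_G(V)\sim V^2.$$
In all other cases, $\delta^2_G\sim\FV^3_G$.
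\end{thm}

Earlier work on fillings in products includes the estimates for $\delta^2$ in \cite{ABBPW} and the computation in \cite[\S8]{BBFS} of higher Dehn functions of certain groups $\Lambda\times\Z$. The rule found there is, in our notation, $\mu\mapsto\mu+1$. Young \cite{Y11} used products of loops to give the first groups with $\delta^2\not\sim\FV^3$; his examples are not nilpotent. The formula in Theorem~\ref{thm:kunneth} is analogous to the product formula for Novikov--Shubin invariants \cite[Thm.~2.55]{Luck}. Related estimates for differential forms on Carnot groups appear in \cite{PR}.

Our proof takes the upper bounds in \eqref{eq:young} as input. We use them to build a random chain homotopy on $H_n$ with one term for each dyadic scale. This step is an algebraic form of Young's idea in \cite{Y16} of intersecting a cycle with a random translate of a dual skeleton. The homotopy is linear, so it acts on chains in $H_n\times X$. Running it up to scale $L$ costs a factor of $L$ in every degree except $n$, where the scales between $\sqrt L$ and $L$ are too expensive. The main new step is to replace the terms from those scales by fillings in the $X$ direction.

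Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:approx} constructs the homotopy. Section~\ref{sec:fill} proves Theorems~\ref{thm:products}--\ref{thm:general}. Section~\ref{sec:spheres} treats spheres, and Section~\ref{sec:log} shows that the logarithm is needed.

\section{Preliminaries}\label{sec:prelims}

\subsection{Filling functions}
Chains are finite and have integer coefficients. For a cellular cycle $z$ in a CW complex $X$, put
$$\FV(z)=\inf\{\|c\|:\partial c=z\},\qquad
\FV_X^{d+1}(V)=\sup\{\FV(z):\dim z=d,\ \|z\|\le V\}.$$
The infimum of the empty set is $\infty$, and every $0$-chain counts as a cycle. Thus $m_X^0=\Phi_X^0=1$, and $m_X^d=\Phi_X^d=\infty$ for $d<0$. Both functions are nondecreasing in $L$. We will use the definition of $\Phi$ in the following form:
\begin{equation}\label{eq:easy}
\text{if $c\in C_d(X)$ and $\|c\|<\Phi_X^d(L)$, then neither $c$ nor $\partial c$ is an $L$-hard cycle.}
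\end{equation}

Following \cite{BBFS}, a map from a compact $d$-manifold to $X^{(d)}$ is \emph{admissible} if the preimage of the open $d$-cells is a disjoint union of open balls, each mapped homeomorphically onto a cell. Its volume is the number of these balls. The function $\delta^d_X$ is defined like $\FV^{d+1}_X$, with admissible spheres and balls in place of cycles and chains. For its equivalence with $\FV^{d+1}$ when $d\ge3$, see \cite[\S2]{Y16} and the references there.

We write $f\precsim g$ if $f(V)\le Cg(CV+C)+CV+C$ for some $C$, and $f\sim g$ if also $g\precsim f$. The filling functions of a group of type $F_\infty$ are those of the universal cover of a classifying space with finite skeleta. Up to $\sim$, they do not depend on this space. For a lattice in a nilpotent Lie group, they agree with the functions defined by Lipschitz chains or maps in the Lie group; see \cite{AWP} and \cite[Ch.~10]{ECHLPT}.

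The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants. We set $L^\infty=\infty$.

\begin{lemma}\label{lem:dictionary}
Let $X$ be a connected complex with unbounded $1$-skeleton, and let $d\ge1$. Then $\mu_X(d)=\mu$ if and only if $m_X^d(L)\asymp L^\mu$ for large $L$. If $\mu_X(d)$ and $\mu_X(d-1)$ are defined, then for large $L$,
$$\Phi_X^d(L)\asymp L^{\min(\mu_X(d),\,\mu_X(d-1)+1)}.$$
\end{lemma}

\begin{proof}
Norms are integers, so $\FV^{d+1}\precsim V^{1+1/\mu}$ means that $\FV(z)\lesssim\|z\|^{1+1/\mu}$ for all $d$-cycles $z$. This is equivalent to $m^d(L)\gtrsim L^\mu$ for large $L$, which settles the case $\mu=\infty$.

Suppose that these bounds hold with $\mu<\infty$. Every $L$-hard $d$-cycle then has filling volume $\gtrsim L^{\mu+1}$. Hence $m^d(L)\lesssim L^\mu$ implies $\FV^{d+1}(V)\gtrsim V^{1+1/\mu}$ for large $V$. Conversely, apply the last inequality with $V$ a large constant multiple of $L^\mu$. It gives a cycle with $\|z\|\le V$ and $\FV(z)>LV$, so $m^d(L)\lesssim L^\mu$.

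For this cycle, $\FV(z)\lesssim L^{\mu+1}$. So the least filling volume of an $L$-hard $d$-cycle is $\asymp L^{\mu_X(d)+1}$. The same holds for $d=0$, by taking the difference of two vertices at distance $\lfloor 2L\rfloor+1$. The formula for $\Phi$ follows.
\end{proof}

\subsection{Heisenberg groups}
We realize $H_n$ as $\R^n\times\R^n\times\R$, with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y')$$
and a left-invariant riemannian metric. The scaling automorphisms are $s_t(x,y,z)=(tx,ty,t^2z)$. A smooth chain is \emph{horizontal} if the contact form $\omega=dz-x\cdot dy$ vanishes on it. For $t\ge1$, the map $s_t$ multiplies the mass of a $b$-chain by $O(t^{b+1})$, and by $O(t^b)$ if the chain is horizontal. Accordingly, put
$$N=2n+1,\qquad Q=2n+2,\qquad
w(b)=\begin{cases}b&0\le b\le n,\\ b+1&n<b\le N.\end{cases}$$

We treat $\R$ at the same time, with $s_t(x)=tx$, $N=Q=1$, and $w(b)=b$. From now on, $H$ is $\R$ or $H_n$, $\Gamma$ is its group of integer points, and $s=s_2$. Then $s^j\Gamma$ has index $2^{jQ}$ in $\Gamma$, and
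$$w(b)+w(N-b)=Q,\qquad
\mu_H(b)=\frac{w(b)}{w(b+1)-w(b)}\le w(b)\quad(0\le b<N).$$
The group $\Gamma$ has a finite generating set whose elements satisfy $s(\gamma)=\gamma^2$. So $s$ at most doubles word length.

\subsection{Triangulations and products}
Fix a smooth $\Gamma$-invariant triangulation $\tau$ of $H$, and let $\tau^*$ be the dual cell decomposition. Denote their chain complexes by $K$ and $K^*$. We orient the dual cells $\sigma^*$ so that the two boundary operators are transposes of each other. Both complexes are finitely generated free resolutions of $\Z$ over $\Z\Gamma$. By \eqref{eq:young}, every $b$-cycle $z$ in either one satisfies
\begin{equation}\label{eq:input}
\FV(z)\lesssim\|z\|^{w(b+1)/w(b)}\qquad(1\le b<N).
\end{equation}
There are no nonzero $N$-cycles.

The cellular chain complex of $H\times X$ is $K\otimes C_*(X)$. We write a chain as $T=\sum_\sigma\sigma\otimes T_\sigma$ and call the chains $T_\sigma$ its \emph{coefficients}. The part of $T$ with $\dim\sigma=b$ is denoted $T_b$. With $\partial_H=\partial\otimes\id$ and $\partial_X=\id\otimes\partial$, we have
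\begin{equation}\label{eq:boundary}
(\partial T)_b=\partial_HT_{b+1}+(-1)^b\partial_XT_b.
\end{equation}
A homomorphism defined on $K$ acts on the first factor and commutes with $\partial_X$. Chain maps and chain homotopies remain such. Linear bounds on norms or expected norms also persist, as one sees by expanding in the cells of $X$.

\section{Approximating chains in Heisenberg groups}\label{sec:approx}

In this section and the next, implicit constants depend only on $H$ and $\tau$ unless we say otherwise. The goal of this section is the following proposition. One should think of $\pi c$ as an approximation of $c$ by cells of diameter $2^J$, and of $\iota$ as the map that subdivides those cells.

\begin{prop}\label{prop:approx}
Let $J\ge0$, and put $F_b=K_b\oplus K_{b+1}$ for $0\le b<N$. There are random chain maps $\pi,\iota:K\to K$ and random homomorphisms
$$v_j:K_b\to F_b,\qquad u_j:F_b\to K_{b+1}\qquad(0\le j<J,\ 0\le b<N),$$
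defined on a finite probability space, with the following properties. If $D=\sum_ju_jv_j$, with $D=0$ on $K_N$, then
$$\id-\iota\pi=\partial D+D\partial.$$
For $c\in K_b$, $c'\in K_{b+1}$, and $x\in F_b$,
\begin{align*}
\|\iota c\|&\lesssim2^{Jw(b)}\|c\|,&
\E\|\pi c\|&\lesssim2^{-Jw(b)}\|c\|,\\
\|u_jx\|&\lesssim2^{jw(b+1)}\|x\|,&
\E\|v_jc\|&\lesssim2^{-jw(b)}\|c\|,\\
\|\partial u_jx\|&\lesssim2^{jw(b)}\|x\|,&
\E\|v_j\partial c'\|&\lesssim2^{-jw(b+1)}\|c'\|.
\end{align*}
\end{prop}

Call a homomorphism $f$ \emph{$s^j$-equivariant} if $f(\gamma c)=s^j(\gamma)f(c)$ for $\gamma\in\Gamma$. We first use \eqref{eq:input} to construct subdivision maps and homotopies between them.

\begin{lemma}\label{lem:extend}
Let $E$ be $K$ or $K^*$.
\begin{enumerate}
\item[(a)] There are $s^j$-equivariant chain maps $\iota_j:E\to E$, $j\ge0$, which send vertices to vertices and satisfy $\|\iota_j\sigma\|\lesssim2^{jw(\dim\sigma)}$. Moreover, $\iota_0=\id$, and $\iota_j\iota_1=\iota_{j+1}$ on vertices.
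\item[(b)] Let $f_j:E\to E$ be chain maps with $\|f_j\sigma\|\lesssim2^{jw(\dim\sigma)}$ for all cells $\sigma$ and $\FV(f_jv)\lesssim2^j$ for all vertices $v$. Then $f_j=\partial h_j+h_j\partial$, where $\|h_j\sigma\|\lesssim2^{jw(\dim\sigma+1)}$ for $\dim\sigma<N$. If $f_j$ is $s^l$-equivariant, then $h_j$ can be chosen $s^l$-equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one cell in each $\Gamma$-orbit. For a chosen vertex $v$, put $\iota_j(\gamma v)=s^j(\gamma)v$. The endpoints of a chosen edge are sent to vertices at distance $\lesssim2^j$, and we send the edge to a shortest path between them. If $\sigma$ is a chosen cell of dimension $b+1\ge2$, then by induction $\iota_j\partial\sigma$ is a cycle of norm $\lesssim2^{jw(b)}$. Let $\iota_j\sigma$ be a filling given by \eqref{eq:input}. Extending equivariantly at each stage proves (a); for $j=0$ we take the identity.

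For (b), let $h_jv$ be a least filling of $f_jv$. If $\dim\sigma=b\ge1$, then by induction $f_j\sigma-h_j\partial\sigma$ is a $b$-cycle of norm $\lesssim2^{jw(b)}$. It vanishes if $b=N$. Otherwise let $h_j\sigma$ be a filling given by \eqref{eq:input}. In the equivariant case, make these choices on orbit representatives.
\end{proof}

Approximations come from transposing maps on $K^*$. If $f:K^*\to K^*$ is $s^j$-equivariant, then each dual cell occurs in the images of only finitely many cells. So $f$ has a transpose $f^T:K\to K$, in which the coefficient of $\rho$ in $f^T\sigma$ is that of $\sigma^*$ in $f\rho^*$. It satisfies $f^T(s^j(\gamma)c)=\gamma f^Tc$.

\begin{lemma}\label{lem:transpose}
Let $j\le J$, and let $f:K^*_{N-b'}\to K^*_{N-b}$ be $s^j$-equivariant, with $\|f\rho^*\|\lesssim2^{jw(N-b)}$ for every cell $\rho^*$. Let $g$ be uniformly distributed in a set of representatives of $s^J\Gamma\backslash\Gamma$. Then
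$$\E\|f^Tgc\|\lesssim2^{-jw(b)}\|c\|\qquad(c\in K_b).$$
\end{lemma}

\begin{proof}
We may assume that $c$ is a cell $\sigma$. The norm $\|f^Tg\sigma\|$ depends only on the coset $(s^j\Gamma)g$. Let $\rho$ run over representatives of the $\Gamma$-orbits of $b'$-cells. Counting matrix entries modulo the group action gives
$$\E\|f^Tg\sigma\|
=2^{-jQ}\sum_{\gamma\in s^j\Gamma\backslash\Gamma}\|f^T\gamma\sigma\|
\le2^{-jQ}\sum_\rho\|f\rho^*\|
\lesssim2^{j(w(N-b)-Q)}.$$
The exponent equals $-jw(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $\iota_j$ and $\hat\iota_j$ be the maps of Lemma~\ref{lem:extend}(a) for $K$ and $K^*$. By Lemma~\ref{lem:extend}(b),
$$\hat\iota_j\hat\iota_1-\hat\iota_{j+1}=\partial\hat h_j+\hat h_j\partial$$
with $\hat h_j$ an $s^{j+1}$-equivariant map. The transposes $\pi_j=\hat\iota_j^{\,T}$ and $k_j=\hat h_j^T$ satisfy $\pi_0=\id$ and
\begin{equation}\label{eq:k}
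\pi_1\pi_j-\pi_{j+1}=\partial k_j+k_j\partial.
\end{equation}
For $c\in K_b$, Lemma~\ref{lem:transpose} gives
\begin{equation}\label{eq:mean}
\E\|\pi_jgc\|\lesssim2^{-jw(b)}\|c\|\ \ (j\le J),\qquad
\E\|k_jgc\|\lesssim2^{-jw(b)}\|c\|\ \ (j<J).
\end{equation}
The map $\pi_1$ is bounded, since there are finitely many $s\Gamma$-orbits of cells.

We claim that the coefficients of $\pi_1v$ sum to $1$ for each vertex $v$. By uniqueness of maps between resolutions, $\hat\iota_1$ is equivariantly chain homotopic to the map induced by a cellular approximation of $s$. As $s$ induces an orientation-preserving diffeomorphism $\Gamma\backslash H\to s\Gamma\backslash H$, the map $\hat\iota_1$ takes the fundamental cycle of the first quotient to that of the second. That is, the coefficients of $v^*$ in the chains $\hat\iota_1u^*$ sum to $1$ as $u$ runs over all vertices. This is the claim.

It follows that $v-\iota_1\pi_1v$ is a boundary. By $s\Gamma$-equivariance, its filling volume is bounded. Hence
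$$\FV(\iota_jv-\iota_{j+1}\pi_1v)=\FV\bigl(\iota_j(v-\iota_1\pi_1v)\bigr)\lesssim2^j,$$
and Lemma~\ref{lem:extend}(b) provides $h_j$ with
\begin{equation}\label{eq:h}
\iota_j-\iota_{j+1}\pi_1=\partial h_j+h_j\partial.
\end{equation}
By \eqref{eq:k} and \eqref{eq:h}, the map $h_j\pi_j+\iota_{j+1}k_j$ is a chain homotopy between $\iota_j\pi_j$ and $\iota_{j+1}\pi_{j+1}$. Put
$$\pi=\pi_Jg,\quad \iota=g^{-1}\iota_J,\quad
v_jc=(\pi_jgc,\,k_jgc),\quad u_j(x,x')=g^{-1}(h_jx+\iota_{j+1}x').$$
Summing over $j$ gives $\id-\iota\pi=\partial D+D\partial$.

The first two rows of estimates follow from Lemma~\ref{lem:extend} and \eqref{eq:mean}. So does the third, because $\iota_{j+1}$ and $\pi_j$ commute with $\partial$, and
\[\partial h_j=\iota_j-\iota_{j+1}\pi_1-h_j\partial,\qquad
k_j\partial=\pi_1\pi_j-\pi_{j+1}-\partial k_j.\qedhere\]
\end{proof}

\section{Filling cycles in products}\label{sec:fill}

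Fix a CW complex $X$ and a dimension $d$. Write $\Phi^a=\Phi^a_X$, and let $M(L)$ be as in Theorem~\ref{thm:general}. We first fill cycles of norm well below $M(L)$.

\begin{prop}\label{prop:upper}
There is an $\epsilon>0$, depending only on $H$ and $\tau$, with the following property. Let $L\ge2$, $I=\lceil\log_4L\rceil$, and $0<\theta\le1$. If $H=H_n$, let $L_0,\dots,L_{I-1}>0$ satisfy
\begin{equation}\label{eq:Li}
\Phi^{d-n}(L_i)\ge\theta\,2^{-i/2}\,\Phi^{d-n}(L).
\end{equation}
If $H=\R$, let $L_i=0$. Then every $d$-cycle $T$ in $H\times X$ with $\|T\|\le\epsilon\theta M(L)$ satisfies
$$\FV(T)\lesssim\Bigl(L+\sum_iL_i\Bigr)\|T\|.$$
\end{prop}

\begin{proof}
Put $V=\|T\|$, $J=2I$, and $R=2^J$, so that $L\le R<4L$. Apply Proposition~\ref{prop:approx}, and set $S=\pi T$ and $A_{j,b}=v_jT_b\in F_b\otimes C_{d-b}(X)$. Then $S$ is a cycle and
\begin{equation}\label{eq:decomp}
T=\iota S+\sum_{j<J}\sum_{b<N}\partial(u_jA_{j,b}).
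\end{equation}
Since $T$ is a cycle, $\partial_XA_{j,b}=\pm v_j\partial_HT_{b+1}$. Therefore
$$\E\|A_{j,b}\|\lesssim2^{-jw(b)}V,\qquad
\E\|\partial_XA_{j,b}\|\lesssim2^{-jw(b+1)}V.$$

Call $(j,b)$ \emph{critical} if $H=H_n$, $b=n$, and $j\ge I$. Abbreviate $A_{I+i,n}$ to $A_i$. The sum of $2^{j(w(b+1)-w(b))}$ over the noncritical pairs is $\lesssim L$. So each of the following inequalities holds in expectation:
\begin{gather}
\sum_bR^{w(b)}\|S_b\|\lesssim V,\label{eq:m1}\\
\sum_{(j,b)\text{ noncritical}}\|u_jA_{j,b}\|\lesssim LV,\label{eq:m2}\\
\sum_i2^{i/2}\|A_i\|\lesssim L^{-n/2}V,\label{eq:m3}\\
\sum_iL_i\bigl(2^{(I+i)n}\|A_i\|+2^{(I+i)(n+2)}\|\partial_XA_i\|\bigr)\lesssim V\sum_iL_i.\label{eq:m4}
\end{gather}
The last two are omitted if $H=\R$. By Markov's inequality, we can fix an outcome for which they all hold. The noncritical terms of \eqref{eq:decomp} are filled by \eqref{eq:m2}, and we turn to the others.

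\emph{The critical terms.} Fix $i$ and let $j=I+i$. Since $\mu_H(n)=n/2$, we have $L^{-n/2}V\le\epsilon\theta\Phi^{d-n}(L)$. For small $\epsilon$, \eqref{eq:Li} and \eqref{eq:m3} give
$$2\|A_i\|<\Phi^{d-n}(L_i).$$
Replace each coefficient of $A_i$ by a chain of least norm with the same boundary, and call the result $A'$. By \eqref{eq:easy},
$$\|A'\|\le L_i\|\partial_XA_i\|.$$
The coefficients of $A_i-A'$ are cycles of total norm at most $2\|A_i\|$. By \eqref{eq:easy} again, $A_i-A'=\partial_XB$ for some $B$ with $\|B\|\le2L_i\|A_i\|$. Applying $\partial^2=0$ to $u_jB$, we obtain
$$\partial(u_jA_i)=\partial\bigl(u_jA'+(-1)^n\partial_Hu_jB\bigr).$$
By Proposition~\ref{prop:approx}, the chain in parentheses on the right has norm
$$\lesssim2^{j(n+2)}\|A'\|+2^{jn}\|B\|.$$
By \eqref{eq:m4}, these norms add up to $\lesssim V\sum_iL_i$.

\emph{The term $\iota S$.} By descending induction on $b$, we construct chains $W_b\in K_b\otimes C_{d-b+1}(X)$ with $\|W_b\|\lesssim LR^{-w(b)}V$ and
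\begin{equation}\label{eq:descend}
(-1)^b\partial_XW_b=Y_b,\qquad\text{where }Y_b=S_b-\partial_HW_{b+1}.
\end{equation}
Start with $W_{N+1}=0$, and suppose that $W_N,\dots,W_{b+1}$ have been found. The cycle $S-\partial(W_N+\dots+W_{b+1})$ has no part in degrees above $b$, and its part in degree $b$ is $Y_b$. So the coefficients of $Y_b$ are $(d-b)$-cycles. Since $L\le R$ and $w(b+1)\ge w(b)+1$, \eqref{eq:m1} and the inductive bound give $\|Y_b\|\lesssim R^{-w(b)}V$. It is thus enough to show that no coefficient of $Y_b$ is $L$-hard.

If $b<N$, this holds for small $\epsilon$, because
\begin{equation}\label{eq:small}
R^{-w(b)}V\le L^{-\mu_H(b)}V\le\epsilon\,\Phi^{d-b}(L).
\end{equation}
If $b=N$, let $z$ be the coefficient of a simplex $\sigma$ in $Y_N=S_N$. Choose an embedded infinite edge path in $\tau^*$ starting at $\sigma^*$. Add up, with signs, the coefficients of $\partial_HS_N=\pm\partial_XS_{N-1}$ at the faces crossed by this path. The sum telescopes to $z$, so $z$ bounds a chain of norm at most $\|S_{N-1}\|$. By \eqref{eq:m1} and \eqref{eq:small}, this norm is less than $\Phi^{d-N+1}(L)$. Hence $z$ is not $L$-hard, by \eqref{eq:easy}.

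Now \eqref{eq:boundary} and \eqref{eq:descend} show that $W=\sum_bW_b$ fills $S$. Thus $\iota W$ fills $\iota S$, and $\|\iota W\|\lesssim\sum_bR^{w(b)}\|W_b\|\lesssim LV$.
\end{proof}

For the opposite bound, we need chains in $H$ whose boundaries are detected by sparse integral cochains. It matters that the pairing below is exactly $1$, since a multiple of a cycle in $X$ may be much easier to fill than the cycle itself.

\begin{lemma}\label{lem:link}
Let $0\le b<N$. For all large $R$, there are a chain $B\in K_{b+1}$ and a random homomorphism $\eta:K_b\to\Z$ such that $\eta(\partial B)=1$ and
\begin{align*}
\|\partial B\|&\lesssim R^{w(b)},&\E|\eta(c)|&\lesssim R^{-w(b)}\|c\|&&(c\in K_b),\\
\|B\|&\lesssim R^{w(b+1)},&\E|\eta(\partial c')|&\lesssim R^{-w(b+1)}\|c'\|&&(c'\in K_{b+1}).
\end{align*}
\end{lemma}

\begin{proof}
We first find a smooth $b$-sphere $\Sigma$ and a smooth $(N-b)$-chain $\Delta$ such that $\Sigma$ and $\partial\Delta$ are disjoint and have linking number $\pm1$. In $H_n$, we require each of $\Sigma$, $\Delta$, and $\partial\Delta$ to be horizontal if its dimension is at most $n$.

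In $\R$, take $\Sigma=\partial[0,2]$ and $\Delta=[1,3]$. In $H_n$ with $b<n$, let $\Sigma$ be a round sphere in the horizontal subgroup $\{y=0,z=0\}$, and let $\Delta$ be a small normal disc. If $b>n$, let $\Delta$ be a round disc in that subgroup, and let $\Sigma$ be a small meridian of $\partial\Delta$. If $b=n$, let $\Sigma$ be the horizontal lift of the Whitney sphere,
$$\Sigma=\{(tu,\,u,\,-t^3/3):(u,t)\in S^n\subset\R^n\times\R\}.$$
Its projection to $\R^{2n}$ is an embedding apart from one transverse double point, at $t=\pm1$. The cylinder swept out by the translates $(0,0,\lambda)\Sigma$, $\lambda\ge1/3$, therefore meets $\Sigma$ once, transversely, at $\lambda=2/3$. We may take $\Delta$ to be any smooth filling of $(0,0,1/3)\Sigma$.

Let $U$ be a compact connected neighborhood of the identity such that $U\cdot\supp\partial\Delta$ misses $\Sigma$. Choose $g\in s_RU$ at random with respect to Haar measure, and let $\eta(c)$ be the intersection number $i(c,g\,s_R\Delta)$. This is almost surely defined for all $c\in K_b$. We orient $\Delta$ so that $i(s_R\Sigma,g\,s_R\Delta)=1$.

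By the deformation theorem (\cite{FF}, \cite[Ch.~10]{ECHLPT}), $s_R\Sigma$ is homologous, within a bounded neighborhood of its support, to a simplicial cycle $y$ of norm $\lesssim R^{w(b)}$. The distance from $s_R\Sigma$ to $s_R(U\cdot\supp\partial\Delta)$ tends to infinity, so $\eta(y)=1$ for large $R$. Let $B$ be a least filling of $y$. Then $\|B\|\lesssim R^{w(b+1)}$ by \eqref{eq:input}; when $b=0$, use instead that the two points of $s_R\Sigma$ are at distance $\lesssim R$.

Finally, the kinematic inequality of \cite[\S3]{Y16} states that smooth chains $\alpha,\beta$ of complementary dimensions satisfy
$$\int_H|i(\alpha,g\beta)|\,dg\lesssim\mass\alpha\cdot\mass\beta.$$
Apply it with $\beta=s_R\Delta$ and $\beta=s_R\partial\Delta$. Their masses are $\lesssim R^{Q-w(b)}$ and $\lesssim R^{Q-w(b+1)}$. Dividing by $\vol(s_RU)=R^Q\vol U$ gives the two bounds on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
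For the first inequality, we may assume that $M(L)<\infty$. Choose $b$ attaining the minimum in $M(L)$. There is a $(d-b)$-chain $c$ in $X$ of norm $\Phi^{d-b}(L)$ which is either
\begin{enumerate}
\item[(i)] an $L$-hard cycle of least norm, or
\item[(ii)] a least filling of an $L$-hard cycle.
\end{enumerate}
In both cases $\|\partial c\|\le\|c\|/L$. Define $R$ by $R^{w(b+1)-w(b)}=L$, so that $R^{w(b)}\|c\|=M(L)$. Take $B$ and $\eta$ from Lemma~\ref{lem:link}, and let $T=\partial(B\otimes c)$. Then
$$\|T\|\lesssim R^{w(b)}\|c\|+R^{w(b+1)}\|\partial c\|\lesssim M(L).$$

Suppose that $\partial W=T$. Apply $\eta$ to the degree $b$ part of this equation. We get
$$c=c'+(-1)^b\partial e,\qquad c'=\eta\,\partial_HW_{b+1},\quad e=\eta W_b.$$
For some outcome of $\eta$,
$$\|c'\|+\|e\|/L\lesssim R^{-w(b+1)}\|W\|.$$
The left side is at least $\|c\|$. In case (ii), this is because $\partial c'=\partial c$. In case (i), if the left side were smaller, then the cycle $c'$ would not be $L$-hard, and we would have $\FV(c)\le L\|c'\|+\|e\|<L\|c\|$. Hence
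$$\FV(T)\gtrsim R^{w(b+1)}\|c\|=LM(L).$$
So $T$ is $(L/C)$-hard for a suitable $C$, which proves the first inequality.

The second inequality is Proposition~\ref{prop:upper} with $\theta=1$ and $L_i=L$. If $H=\R$, then $L_i=0$ and no logarithm appears. Now suppose that $\Phi^{d-n}(2L)\le A\Phi^{d-n}(L)$ for $L\ge L_*$, where $A\ge1$. Choose $0<\lambda\le1$ with $A^\lambda\le\sqrt2$, and put $L_i=2^{-\lambda i}L$. For $i<I$ we have $L_i\ge\sqrt L$. So for $L\ge L_*^2$,
$$\Phi^{d-n}(L)\le A^{\lceil\lambda i\rceil}\Phi^{d-n}(L_i)\le A\,2^{i/2}\Phi^{d-n}(L_i).$$
Thus \eqref{eq:Li} holds with $\theta=1/A$, and $\sum L_i\le L/(1-2^{-\lambda})$.
\end{proof}

The results on groups now follow.

\begin{proof}[Proof of Theorems~\ref{thm:kunneth} and~\ref{thm:products}]
Let $X$ be the universal cover of a classifying space for $\Lambda$ with finite skeleta. By Lemma~\ref{lem:dictionary}, each $\Phi_X^a$ with $a\le d$ is, for large $L$, either infinite or comparable to a power of $L$. So Theorem~\ref{thm:general} holds without the logarithm and gives $m^d_{H\times X}(L)\asymp M(L)$, with constants depending on $X$ and $d$. By Lemma~\ref{lem:dictionary}, this is Theorem~\ref{thm:kunneth} for $G=H$.

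Put $e_\Lambda(a)=\mu_\Lambda(a)-a$, and likewise for other groups. The formula reads
$$e_{H\times\Lambda}(d)=\min\{e_\Lambda(a)+e_H(b):a+b\le d\le a+b+1\}.$$
This operation on sequences is associative. Applied to $t$ sequences, it gives
\begin{equation}\label{eq:iterate}
\min\Bigl\{\sum_{i=1}^te_i(b_i):b_i\ge0,\ \sum b_i\le d<t+\sum b_i\Bigr\}.
\end{equation}
Theorem~\ref{thm:kunneth} follows by adding the factors of $G$ one at a time.

For Theorem~\ref{thm:products}, apply \eqref{eq:iterate} to the $t=n_0+r$ factors of $G$. The only finite value of $e_\R$ is $e_\R(0)=0$. The finite values of $e_{H_n}(b)$ are $0$ for $0\le b<n$, $-n/2$ for $b=n$, and $1$ for $n<b\le2n$. Sort the Heisenberg factors into $\mathcal A$, $\mathcal B$, and $\mathcal C$ according to these three ranges. For a fixed partition, $\sum b_i$ takes every integer value between its minimum and its maximum. So the constraint in \eqref{eq:iterate} can be met exactly when the inequalities in the theorem hold.
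\end{proof}

\section{Filling two-dimensional spheres}\label{sec:spheres}

The hard $2$-cycles that we constructed in $H_1\times H_1$ are products of two $1$-cycles. Spheres are easier to fill because they lift to covering spaces. In this section, constants may depend on $G$.

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Give $G$ the product cell structure. Since $\pi_2(G^{(2)})=H_2(G^{(2)})$, an admissible sphere whose cycle is $\partial W$ is homotopic in $G^{(2)}$ to a signed sum of $\|W\|$ attaching maps of $3$-cells. It therefore bounds an admissible ball of volume $\|W\|$. So it suffices to fill the cycles of spheres by chains, and $\delta^2_G\precsim\FV^3_G$.

By Theorem~\ref{thm:products}, the exponent of $\FV^3_G$ is $2$ if $G$ has a factor $H_2$ or two factors $H_1$. Otherwise it is $4/3$ if $G=H_1$, it is $5/3$ if $H_1$ is a proper factor, and it is $3/2$ if $H_1$ is not a factor. In the last case, $G$ retracts onto $\R^3$.

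\emph{Lower bounds.} The deformation theorem also applies to maps, so the cycle $\partial B$ of Lemma~\ref{lem:link} can be represented by an admissible sphere of volume $\lesssim R^{w(b)}$. Applying $\eta$ shows that its filling volume is $\gtrsim R^{w(b+1)}$. With $b=2$, this gives $\delta^2_{H_n}\sim\FV^3_{H_n}$.

Next take $H=H_1$ and $b=1$. The Dehn function of $H_1$ is cubic \cite[Ch.~8]{ECHLPT}, so we can choose $B$ to be a disc of area $\lesssim R^3$. Let $c\subset\R$ be an interval of length $\lfloor2R^2\rfloor+1$. Then $\partial(B\times c)$ is a sphere of area $\lesssim R^3$ in $H_1\times\R$. By case (ii) of the proof of Theorem~\ref{thm:general}, its filling volume is $\gtrsim R^5$. Thus $\delta^2_{H_1\times\R}\succsim V^{5/3}$.

Passing to a retract does not increase $\delta^2$, and every $H_n$ retracts onto $\R$. This proves all of the lower bounds.

\emph{The upper bound.} It remains to show that $\delta^2_G\precsim V^{5/3}$ when $G=G_1\times\dots\times G_t$, where each $G_i$ is $\R$ or $H_n$ with $n\ne2$. Let $f$ be an admissible sphere of volume at most $V$, with $V$ large, and let $T$ be its cycle. Let $Y_i\subset G_i$ consist of the $1$-skeleton and the triangles whose interiors meet the $i$th projection of $f$. There are at most $V$ such triangles.

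Let $L=4^I$. Apply Proposition~\ref{prop:approx} independently in each factor, with $J=I$ if $G_i=H_1$ and $J=2I$ otherwise. Write $P_i$ and $D_i$ for the resulting maps $\iota\pi$ and $D$. For chains of dimension at most $2$,
$$\E\|P_ic\|\lesssim\|c\|,\qquad\E\|D_ic\|\lesssim L\|c\|.$$
The second bound uses $G_i\ne H_2$. A triangle has nonzero image under $P_i$ with probability $\lesssim2^{-Jw(2)}\le L^{-3/2}$. So we can choose $L\asymp V^{2/3}$ such that, for each $i$, the map $P_i$ kills all triangles of $Y_i$ with probability at least $1/2$. We condition on these events. This preserves independence and at most doubles the expectations above.

The signed sum of the maps $P_1\otimes\dots\otimes P_{i-1}\otimes D_i\otimes\id\otimes\dots\otimes\id$ is a chain homotopy between $\id$ and $P=\bigotimes P_i$. Hence
\begin{equation}\label{eq:first}
\E\,\FV(T-PT)\lesssim LV.
\end{equation}

To fill $PT$, lift $f$ to the product of the universal covers $\tilde Y_i$, and let $\tilde T$ be the cycle of the lift. It is supported in a product of subcomplexes $Z_i\subset\tilde Y_i$, each with at most $3V$ vertices. Composing with the covering map, we regard $P_i$ as defined on $C_*(\tilde Y_i)$. It kills every triangle, and so it kills every $1$-cycle.

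We now use the random partition of \cite{CKR}, independently in each factor and independently of the $P_i$. Put $\ell=\lceil V^{3/5}\rceil$. Order the vertices of $Z_i$ at random, and choose $\rho\in\{1,\dots,\ell\}$ uniformly. Let $q(v)$ be the first vertex within distance $\rho$ of $v$, where distance is measured in the $1$-skeleton of $\tilde Y_i$. Say that an edge of $Z_i$ is \emph{cut} if its endpoints have different images under $q$.

If an edge is cut, the first vertex within distance $\rho$ of it is at distance exactly $\rho$. For the $k$th nearest vertex to play this role, $\rho$ must take one particular value and that vertex must come first among the nearest $k$. So an edge is cut with probability at most $\sum_{k\le3V}1/(k\ell)\lesssim(\log V)/\ell$.

For a vertex $v$ of $Z_i$, let $\kappa_iv$ be the image under $P_i$ of a shortest path from $q(v)$ to $v$. Let $\kappa_i$ vanish on the other cells. Then $\E\|\kappa_iv\|\lesssim\ell$. Consider the chain map
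$$P_i'=P_i-\partial\kappa_i-\kappa_i\partial$$
on $C_*(Z_i)$. It sends $v$ to $P_iq(v)$ and kills triangles. It sends an edge to the image under $P_i$ of a path of length at most $2\ell+1$, which is closed if the edge is not cut. So $P_i'$ kills uncut edges, and $\E\|P_i'c\|\lesssim\|c\|\log V$.

Let $P'=\bigotimes P_i'$. The tensor product homotopy built from the $\kappa_i$ gives
\begin{equation}\label{eq:second}
\E\,\FV(PT-P'\tilde T)\lesssim\ell V(\log V)^t\lesssim V^{5/3}.
\end{equation}
A $2$-cell survives $P'$ only if two of its factors are cut edges. So $P'\tilde T\ne0$ with probability $\lesssim V(\log V)^2/\ell^2$, which tends to $0$. By \eqref{eq:first}, \eqref{eq:second}, and Markov's inequality, $\FV(T)\lesssim V^{5/3}$.
\end{proof}

\section{Sharpness of the logarithm}\label{sec:log}

We close by showing that the second inequality of Theorem~\ref{thm:general} cannot be improved uniformly in $X$. Constants in this section do not depend on $L$.

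\begin{prop}\label{prop:log}
Let $H=H_1$ and $d=3$. For every large integer $L$, there are a complex $X$ with $M(6L)=\infty$ and a nonzero $3$-cycle $T$ in $H\times X$ with $\FV(T)\gtrsim L\log L\cdot\|T\|$.
\end{prop}

\begin{proof}
\emph{The complex.} Join each vertex of $\tau^*$ to a new vertex $o$ by a path of $L$ edges. For each closed edge path $\ell_0$ of length $1\le k\le3L$ in the resulting complex, attach at its base point new loops $\ell_1,\dots,\ell_{kL-1}$, each with $k$ edges. Attach $2$-cells along $\ell_{j-1}\ell_j^{-1}$ for $1\le j\le kL$, where $\ell_{kL}$ is constant. The $2$-skeleton is now simply connected, and $\Gamma$ acts on it. By the Hurewicz theorem, we can attach a $3$-cell along each $2$-cycle and then a $4$-cell along each $3$-cycle. Call the result $X$.

Every vertex is within $3L$ of $o$. A $1$-cycle is a sum of simple loops whose lengths add up to its norm. A simple loop of length $k\le3L$ has filling volume at most $kL$. A longer one is a sum of at most $2k/L$ loops through $o$ of length at most $3L$, so its filling volume is at most $6kL$. Therefore $\Phi^a_X(6L)=\infty$ for $a=1,2,3$, and $M(6L)=\infty$.

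\emph{The cycle.} Identify a chain $\sum\sigma\otimes W_\sigma$ with the finitely supported homomorphism $K^*\to C_*(X)$ given by $\sigma^*\mapsto\pm W_\sigma$. We can choose the signs, depending only on dimensions, so that the boundary of a $4$-chain $f$ is the homomorphism $\partial f+f\partial$.

The bounds above give a chain homotopy $\kappa$ between the inclusion $K^*\to C_*(X)$ and the constant map to $o$, with $\|\kappa\sigma^*\|\lesssim L^2$. For a finite subcomplex $Z\subset\tau^*$, consider the $4$-chain that equals $\kappa$ on $Z$ and vanishes on the other cells. Let $T$ be its boundary. Then $Tv=v-o$ for the vertices of $Z$, and $Tv=0$ for the other vertices. Also, $T$ is the inclusion on the higher cells of $Z$, has norm $\lesssim L^2$ on cells adjacent to $Z$, and vanishes elsewhere. Fix a vertex $v_0$ of $\tau^*$. Since $\Gamma$ is amenable, we can choose $Z$ so that $\|T\|\lesssim p$, where $p=\#(Z\cap\Gamma v_0)>0$.

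\emph{Test cochains.} Let $\gamma_1=(1,0,0)$ and $\gamma_2=(0,1,0)$. We will construct a real $0$-cochain $\phi$ and real $1$-cochains $\alpha_1,\alpha_2$ on $X$ such that $\phi(o)=0$, $\phi(v_0)\gtrsim\log L$, and
\begin{equation}\label{eq:test}
d\phi=\sum_{i=1}^2(\alpha_i-\gamma_i^*\alpha_i),\qquad
\|\alpha_i\|_\infty\lesssim1,\qquad\|d\alpha_i\|_\infty\lesssim1/L.
\end{equation}

Let $\chi$ be a compactly supported smooth function on $H$ that equals $1$ near the identity. Using a partition of unity, write $d\chi=\beta_1+\beta_2$, where $\beta_i$ has compact support disjoint from the one-parameter subgroup $A_i$ through $\gamma_i$. After adding opposite multiples of $\omega$ to $\beta_1$ and $\beta_2$, which does not enlarge their supports, we may assume that each $d\beta_i$ vanishes on horizontal planes. Then $|s_{1/R}^*\beta_i|\lesssim R^{-1}$ and $|s_{1/R}^*d\beta_i|\lesssim R^{-3}$ for $R\ge1$. Let $R$ run over the powers of $2$ in $[\sqrt L,L]$, and put
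$$\phi=\sum_R\chi\circ s_{1/R},\qquad
\alpha_i=\sum_R\sum_{k\ge0}(\gamma_i^k)^*s_{1/R}^*\beta_i.$$
The image of $\supp\beta_i$ in $A_i\backslash H$ is compact and misses the identity coset. So at any given point, only boundedly many $R$ contribute to $\alpha_i$, each with $O(R)$ values of $k$. Integrating over cells gives \eqref{eq:test} on $\tau^*$. Clearly $\phi(v_0)\gtrsim\log L$.

Extend $\phi$ linearly along the paths to $o$, with $\phi(o)=0$. On the edges of these paths, put $\alpha_2=0$ and $\alpha_1=\sum_{k\ge0}(\gamma_1^k)^*d\phi$. The latter is $\lesssim\sum_RR/L\lesssim1$ in absolute value. On a new loop $\ell_j$ of length $k$, let $\phi$ be constant, and give $\alpha_i$ the value $(1-\frac j{kL})\alpha_i(\ell_0)/k$ on each edge. The identity in \eqref{eq:test} persists because $d\phi(\ell_0)=0$. On the associated $2$-cells, $|d\alpha_i|=|\alpha_i(\ell_0)|/(kL)\lesssim1/L$. So \eqref{eq:test} holds on $X$.

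\emph{The lower bound.} Let $f$ be a filling of $T$. On chains of dimension at most $1$, define $\bar fc=\sum_{\gamma\in\Gamma}\gamma^{-1}f(\gamma c)$, and define $\bar T$ in the same way. These maps are equivariant, and $\partial\bar f+\bar f\partial=\bar T$. In particular, $\partial\bar fv_0=p(v_0-o)$. Fix $c_i\in K_1^*$ with $\partial c_i=v_0-\gamma_iv_0$. By \eqref{eq:test},
\begin{align*}
p\,\phi(v_0)=d\phi(\bar fv_0)&=\sum_i\alpha_i(\bar f\partial c_i)\\
&=\sum_i\bigl(\alpha_i(\bar Tc_i)-d\alpha_i(\bar fc_i)\bigr)\lesssim\|T\|+\|f\|/L.
\end{align*}
Since $\|T\|\lesssim p$ and $\phi(v_0)\gtrsim\log L$, we conclude that $\|f\|\gtrsim L\log L\cdot\|T\|$ for large $L$.
\end{proof}

The complexes in this proposition depend on $L$ and do not come from groups. We do not know whether the logarithm is ever needed when $X$ is the universal cover of a fixed finite aspherical complex.

\end{document}
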